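\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\ep{\varepsilon}
\def\vphi{\varphi}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Sharp rates for increasing powers]{Sharp rates for increasing powers in a degenerate parabolic logistic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the positive solutions $u_p$ of the Dirichlet problem for
$$\partial_t u-\Delta u=au-b(x)u^p$$
approach the solution $u$ of a parabolic obstacle problem as $p\to+\infty$. We first prove convergence for every bounded weight $b\ge0$ and every nonnegative $L^2$ datum. Under a mild thickness condition on $b$ we then bound $u_p/u-1$ in the sup norm, uniformly in time when there is a stable positive equilibrium. For weights which vanish at most polynomially the rate is $\log p/p$, and it is optimal. If $b$ behaves like the power $\gamma$ of the distance to a smooth refuge whose boundary is active, the error equals $(1+\gamma)\log p/p+O(1/p)$.
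\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit $p\to+\infty$ in the problem
\begin{equation}\label{eq:P}
\left\{\begin{array}{rcll}
\partial_t u-\Delta u&=&au-b(x)u^p&\text{in }Q:=\Omega\times(0,+\infty),\\
u&=&0&\text{on }\partial\Omega\times(0,+\infty),\\
u(0)&=&u_0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded Lipschitz domain, $a>0$ and $p\ge2$. The solution $u_p$ is the density of a population which suffers from crowding only in $D:=\{x\in\Omega:b(x)>0\}$. The rest of the habitat is a refuge. For large $p$ the crowding term acts as the constraint $u\le1$ in $D$. We therefore set
$$\K:=\{v\in H^1_0(\Omega):\ v\le1\text{ a.e. in }D\},$$
and the expected limit problem is: for a.e. $t>0$, $u(t)\in\K$ and
\begin{equation}\label{eq:VI}
\int_\Omega\partial_tu\,(v-u)\,dx+\int_\Omega\nabla u\cdot\nabla(v-u)\,dx\ge a\int_\Omega u(v-u)\,dx\qquad\forall v\in\K.
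\end{equation}

Let us recall what is known. The stationary problem was studied by Dancer, Du and Ma \cite{DDM}, and its limit by Dancer and Du \cite{DD1,DD2}. Our starting point is the work of Rodrigues and Tavares \cite{RT} on \eqref{eq:P}. They assume that $\Omega$ is smooth, that $b$ vanishes on a smooth domain $\Omega_0$ and is locally bounded away from zero elsewhere, and that $u_0\in\K\cap L^\infty(\Omega)$. They prove that $u_p\to u$ in $L^2(0,T;H^1_0(\Omega))$ and $\partial_tu_p\rightharpoonup\partial_tu$ in $L^2(Q_T)$, where $Q_T:=\Omega\times(0,T)$ and $T<\infty$. They also show that $u(t)$ tends to a positive equilibrium if $\lambda_1(\Omega)<a<\lambda_1(\Omega_0)$, where $\lambda_1(\cdot)$ is the first Dirichlet eigenvalue.

The strongest later results that we know of are due to Klimsiak \cite{K1,K2}. He treats the fractional Laplacian, by a method which he notes applies to the Laplacian too. He allows $\Omega$ and $\Omega_0$ to be Lipschitz and $u_0$ to be any bounded function below the obstacle, and obtains uniform convergence on compact time intervals and for the equilibria. These results are qualitative. To our knowledge, no rate of convergence is available in the degenerate case.

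Our aim is to find the rate, uniformly in time, and to remove the structural assumptions from the qualitative theory. Throughout we assume only:
\begin{itemize}
\item[(b1)] $b\in L^\infty(\Omega)$, $b\ge0$ and $b_\infty:=\|b\|_\infty>0$;
\item[(H1)] $u_0\in L^2(\Omega)$, $u_0\ge0$ and $u_0\not\equiv0$.
\end{itemize}
Let $P$ be the $L^2$-projection onto the $L^2$-closure $\overline\K$ of $\K$. If the refuge is open up to a null set, then $Pu_0$ equals $\min\{u_0,1\}$ in $D$ and $u_0$ elsewhere. We denote by $u=u_\infty$ the solution of \eqref{eq:VI} with $u(0)=Pu_0$.

\begin{thm}\label{thm:1}
Assume (b1) and (H1). For all $0<\tau<T<\infty$,
$$u_p\to u\quad\text{strongly in }C([\tau,T];H^1_0(\Omega))\cap H^1(\tau,T;L^2(\Omega)).$$
If $u_0\in\K$, one may take $\tau=0$.
\end{thm}

We turn to large times. Write $\lambda_1=\lambda_1(\Omega)$, let $\vphi>0$ be the first eigenfunction with $\|\vphi\|_\infty=1$, and put
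$$\lambda_*:=\inf\big\{\|\nabla v\|_2^2:\ v\in H^1_0(\Omega),\ \|v\|_2=1,\ v=0\text{ a.e. in }D\big\}\in(\lambda_1,+\infty].$$
In the setting of \cite{RT}, $\lambda_*=\lambda_1(\Omega_0)$. For $a<\lambda_1$ all solutions decay exponentially, uniformly in $p$. The other cases are as follows.

\begin{thm}\label{thm:2}
Assume (b1) and (H1).
\begin{itemize}
\item[(i)] Let $\lambda_1<a<\lambda_*$. For each $p\in[2,\infty]$ there is exactly one nontrivial nonnegative equilibrium $w_p$. There are $C,\sigma>0$, independent of $p$, such that
$$\|u_p(t)/w_p-1\|_\infty\le Ce^{-\sigma t}\qquad\text{for }t\ge1.$$
Moreover $\sup_{t\ge\tau}\|u_p(t)-u(t)\|_{H^1_0}\to0$ for every $\tau>0$, and $w_p\to w:=w_\infty$ in $H^1_0(\Omega)$.
\item[(ii)] Let $a=\lambda_1$. As $t\to+\infty$, $u(t)\to c_0\vphi$ in $L^2(\Omega)$ for some $c_0>0$, whereas $u_p(t)\to0$ for every finite $p$.
\item[(iii)] Let $a\ge\lambda_*$. Then $\|u_p(t)\|_2\to+\infty$ as $t\to+\infty$, for every $p\in[2,\infty]$.
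\end{itemize}
\end{thm}

Our two main results are quantitative. We call $T\in(0,+\infty]$ \emph{admissible} if $T<\infty$ or if $\lambda_1<a<\lambda_*$. Consider the following thickness condition:
\begin{itemize}
\item[(b2)] there are $\kappa\in(0,1)$ and a nondecreasing $\beta:(0,1]\to(0,1]$ such that, for all $x\in D$ and $r\in(0,1]$, the ball $B_r(x)$ contains a ball $B'$ of radius $\kappa r$ with $b\ge\beta(r)$ a.e. in $B'\cap\Omega$.
\end{itemize}
All the weights allowed in \cite{RT,K1} satisfy (b2), see Remark \ref{rem:b2}. The condition does not require the refuge to be open, connected or Lipschitz.

\begin{thm}\label{thm:3}
Assume (b1)-(b2) and (H1). Let $T$ be admissible and $0<\tau<T$. There are $C>0$ and $\alpha\in(0,1)$ such that, for all $p\ge2$, $\rho\in(0,1]$ and $t\in[\tau,T)$,
\begin{equation}\label{eq:rate}
\Big\|\frac{u_p(t)}{u(t)}-1\Big\|_\infty+\|u_p(t)-u(t)\|_{H^1_0}^2\le C\Big(\frac1p\log\frac p{\rho\beta(\rho)}+\rho^\alpha+\|e^{\rho^\alpha\Delta}u_0-u_0\|_2\Big).
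\end{equation}
In particular $u_p/u\to1$ uniformly in $\Omega\times[\tau,T)$. If $\beta(r)=cr^\gamma$ for some $c>0$, $\gamma\ge0$, and $u_0\in H^1_0(\Omega)$, then the left-hand side is at most $C\log p/p$.
\end{thm}

Here $e^{t\Delta}$ is the Dirichlet heat semigroup. Under the assumptions of the last sentence and for $\lambda_1<a<\lambda_*$, the commuting diagram of \cite{RT} thus holds with the following relative errors in the sup norm, for $t\ge1$:
$$
\begin{array}{ccc}
u_p(t)&\xrightarrow{\quad O(\log p/p)\quad}&u(t)\\[1ex]
{\scriptstyle O(e^{-\sigma t})}\Big\downarrow&&\Big\downarrow{\scriptstyle O(e^{-\sigma t})}\\[1ex]
w_p&\xrightarrow{\quad O(\log p/p)\quad}&w
\end{array}
$$

For a smooth refuge we determine the leading term of the error. We assume:
\begin{itemize}
\item[(b3)] there are a nonempty open set $\Omega_0\subset\Omega$ of class $C^2$ and constants $\gamma\ge0$, $b_1,b_2>0$ such that $b=0$ in $\Omega_0$ and $b_1d^\gamma\le b\le b_2d^\gamma$ a.e. in $\Omega\setminus\overline{\Omega}_0$, where $d:=\dist(\cdot,\Omega_0)$;
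\item[(H2)] $u_0\le1+\Lambda\dist(\cdot,\R^N\setminus\Omega_0)$ for some $\Lambda>0$.
\end{itemize}
Condition (H2) holds if $u_0\le1$, or if $u_0\in\K$ is Lipschitz. Let $\Sigma:=\Omega\cap\partial\Omega_0$, and let $\mu:=\Delta u+au-\partial_tu$ be the reaction of the obstacle, which is a nonnegative measure in $Q$.

\begin{thm}\label{thm:4}
Assume (b1), (b3), (H1)-(H2), and let $T$ be admissible. For large $p$,
\begin{equation}\label{eq:upper}
\Big\|\frac{u_p}u-1\Big\|_{L^\infty(Q_T)}\le(1+\gamma)\frac{\log p}p+\frac Cp.
\end{equation}
If the boundary of the refuge is active, that is, if $\mu(\Sigma\times(0,T))>0$, then
\begin{equation}\label{eq:exact}
\Big\|\frac{u_p}u-1\Big\|_{L^\infty(Q_T)}=(1+\gamma)\frac{\log p}p+O\Big(\frac1p\Big).
\end{equation}
There is $a_0\in(\lambda_1,\lambda_*)$, depending only on $\Omega$ and $b$, such that for $a\in(a_0,\lambda_*)$ and $T=\infty$ the boundary is active for every $u_0$. For such $a$, the expansion \eqref{eq:exact} also holds for $\|w_p/w-1\|_\infty$.
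\end{thm}

The logarithm cannot be removed even when $b\equiv1$, see Remark \ref{rem:sharp}.

The proofs rest on the fact that $u$ is the largest subsolution lying below the obstacle. Dividing $u_p$ by its supremum over $D$ gives such a subsolution, so the upper estimates reduce to bounding that supremum. We do this with a barrier of Keller--Osserman type \cite{Ke,Os}, keeping track of the dependence on $p$. Uniformity in time comes from convex combinations with a strict subsolution, an idea that goes back to Krasnosel'skii's theory of concave operators \cite{Kr}. As in \cite{K1,K2}, intrinsic ultracontractivity replaces Hopf's lemma.

Sections \ref{sec:general} and \ref{sec:time} contain the proofs of Theorems \ref{thm:1} and \ref{thm:2}, together with the lower estimate for $u_p/u$. Theorem \ref{thm:3} is proved in Section \ref{sec:rate} and Theorem \ref{thm:4} in Section \ref{sec:smooth}.

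We close with some related literature. Limits of increasing powers were first studied in \cite{BM,DO}. For data in $\K$, Theorem \ref{thm:1} is close to the general theory of Mosco convergence of gradient flows \cite{At}. For fixed $p$, irregular refuges are treated in \cite{AD,APR}. Error bounds for other penalizations of obstacle problems can be found in \cite{Ja,CFL}.

\section{The general case: Proof of Theorem \ref{thm:1}}\label{sec:general}

The letters $c,C$ denote positive constants independent of $p$, $\rho$, $x$ and $t$. We write $L:=\partial_t-\Delta-a$ and $E(t):=e^{at}e^{t\Delta}$. For $v\in H^1_0(\Omega)$ let
$$J_p(v):=\frac12\|\nabla v\|_2^2+\frac1{p+1}\int_\Omega b(v^+)^{p+1}\,dx,$$
and for $v\in\K$ let $J_\infty(v):=\frac12\|\nabla v\|_2^2$. Both functionals are $+\infty$ elsewhere in $L^2(\Omega)$. Put $I_p:=J_p-\frac a2\|\cdot\|_2^2$.

Problems \eqref{eq:P} and \eqref{eq:VI} read $\partial_tv+\partial J_p(v)\ni av$, with $p<\infty$ and $p=\infty$ respectively. We use the following facts from \cite[Chapter III]{Br}. For each datum in the closure of $\{J_p<\infty\}$ there is a unique solution $v\in C([0,\infty);L^2)\cap H^1_{loc}((0,\infty);L^2)$. Two solutions satisfy $\|v_1(t)-v_2(t)\|_2\le e^{at}\|v_1(0)-v_2(0)\|_2$. The function $I_p(v(t))$ is locally absolutely continuous for $t>0$, and for $t\ge0$ if $J_p(v(0))<\infty$, with
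\begin{equation}\label{eq:energy}
\frac d{dt}I_p(v(t))=-\|\partial_tv(t)\|_2^2.
\end{equation}
Every solution satisfies $Lv\le0$ (for $p=\infty$, test with $v-\eta$, $\eta\ge0$). Hence
\begin{equation}\label{eq:linear}
v(t)\le E(t-s)v(s)\qquad\text{for }0\le s\le t.
\end{equation}

Let $z\in C([s,T);L^2)\cap H^1_{loc}((s,T);L^2)\cap L^2_{loc}((s,T);H^1_0)$ be bounded above on compact subintervals of $(s,T)$. We call $z$ a \emph{$p$-subsolution} if, for a.e. $t$ and in the sense of $H^{-1}(\Omega)$,
\begin{equation}\label{eq:sub}
Lz+b(z^+)^p\le0\quad(p<\infty),\qquad\qquad Lz\le0\ \text{ and }\ z(t)\in\K\quad(p=\infty).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $p\in[2,\infty]$, let $v$ be a solution and $z$ a $p$-subsolution on $[s,T)$. Then
$$z(t)\le v(t)+E(t-s)\big(z(s)-v(s)\big)^+\qquad\text{for }t\in[s,T).$$
In particular $u_p\ge0$.
\end{lemma}
\begin{proof}
The function $y(t):=z(t)-E(t-s)(z(s)-v(s))^+$ is a $p$-subsolution with $y(s)\le v(s)$. Let $\eta:=(y-v)^+$. We have $\langle L(y-v),\eta\rangle\le0$. For finite $p$ this follows from monotonicity, and for $p=\infty$ from testing \eqref{eq:VI} with $v+\eta=\max\{v,y\}\in\K$. Thus $\frac d{dt}\|\eta\|_2^2\le2a\|\eta\|_2^2$, and $\eta\equiv0$. For the last claim take $z=0$, noting that $Pu_0\ge0$ by the next lemma.
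\end{proof}

\begin{lemma}\label{lem:proj}
For $f\in L^2(\Omega)$, $Pf$ is the largest element of $\overline\K$ lying below $f$. In particular $\min\{u_0,1\}\le Pu_0\le u_0$.
\end{lemma}
\begin{proof}
By approximation, $\overline\K$ is stable under maxima and under subtraction of nonnegative $L^2$ functions. So $\min\{Pf,f\}\in\overline\K$. This function is at least as close to $f$ as $Pf$ is, and hence equals $Pf$. If $v\in\overline\K$ and $v\le f$, the same argument shows that $\max\{v,Pf\}=Pf$. Finally, $\min\{u_0,1\}\in\overline\K$.
\end{proof}

Set $\theta_p:=p^{-1/(p-1)}\ge1-(1+\log p)/p$. The function $z=\theta_pe^{-b_\infty t/p}u$ satisfies $Lz\le-b_\infty z/p$. Since $u\le1$ in $D$, it also satisfies $bz^p\le b_\infty z/p$. Lemmas \ref{lem:comp} and \ref{lem:proj} give
\begin{equation}\label{eq:lower0}
u_p(t)\ge\theta_pe^{-b_\infty t/p}u(t)\qquad\text{for all }t\ge0.
\end{equation}

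\begin{lemma}\label{lem:apriori}
Let $0<\tau<T\le\infty$. Suppose that $\|u_p(t)\|_2\le C$ for $t<T$ and $p\in[2,\infty]$, which is automatic if $T<\infty$. Then, on $[\tau,T)$ and for $p\in[2,\infty]$,
$$J_p(u_p(t))\le C\quad\text{for all }t,\qquad\|\partial_tu_p(t)\|_2\le C\quad\text{for a.e. }t.$$
Moreover, let $p_n\to\infty$ (the value $\infty$ being allowed), $t_n\in[\tau,T)$, and $u_{p_n}(t_n)\to v$ in $L^2(\Omega)$. Then $v\in\K$, $u_{p_n}(t_n)\to v$ in $H^1_0(\Omega)$, and $J_{p_n}(u_{p_n}(t_n))\to J_\infty(v)$.
\end{lemma}
\begin{proof}
For a.e. $t$ and every $v$,
\begin{equation}\label{eq:subgrad}
J_p(u_p(t))\le J_p(v)+\int_\Omega(au_p-\partial_tu_p)(u_p-v)\,dx.
\end{equation}
Taking $v=0$ gives $\int_{t-\tau}^tJ_p(u_p)\le C$ for $t\in[\tau,T)$. Since $I_p(u_p)$ is nonincreasing and bounded below, \eqref{eq:energy} yields $J_p(u_p(t))+\int_{t-\tau/2}^t\|\partial_tu_p\|_2^2\le C$. Comparing $u_p$ with its time translates shows that $e^{-at}\|\partial_tu_p(t)\|_2$ is essentially nonincreasing. The bound on $\partial_tu_p$ follows.

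Let $v_n:=u_{p_n}(t_n)$. Then $v_n\rightharpoonup v$ in $H^1_0(\Omega)$. Arguing as in \cite{BM,RT}, for $m>1$ we have
$$\int_{\{v_n>m\}}b\,dx\le C(p_n+1)m^{-p_n-1}\to0,$$
the integral being zero if $p_n=\infty$. By Fatou's lemma, $v\in\K$. By \eqref{eq:subgrad} and continuity in $t$,
$$\tfrac12\|\nabla v_n\|_2^2\le J_{p_n}(v_n)\le\tfrac12\|\nabla v\|_2^2+\frac{b_\infty|\Omega|}{p_n+1}+C\|v_n-v\|_2.$$
Together with the weak convergence, this proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
1. By Lemma \ref{lem:apriori} and the Arzel\`a--Ascoli theorem, every sequence $p\to\infty$ has a subsequence along which $u_p\to\bar u$ in $C_{loc}((0,\infty);L^2)$. The limit satisfies $\bar u(t)\in\K$, $L\bar u\le0$ and $\bar u(t)\le E(t)u_0$. So it is an $\infty$-subsolution on $[s,\infty)$ for every $s>0$, and $\bar u(s)\le PE(s)u_0$ by Lemma \ref{lem:proj}. Lemma \ref{lem:comp} gives
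$$\|(\bar u(t)-u(t))^+\|_2\le e^{at}\|PE(s)u_0-u(s)\|_2\to0\qquad\text{as }s\to0.$$
On the other hand $\bar u\ge u$ by \eqref{eq:lower0}. Hence $\bar u=u$ and the whole family converges.

2. If $p_n\to\infty$ and $t_n\to t>0$, Lemma \ref{lem:apriori} shows that both $u_{p_n}(t_n)$ and $u(t_n)$ tend to $u(t)$ in $H^1_0(\Omega)$. Each $u_p$ is continuous into $H^1_0(\Omega)$, since $J_p(u_p(t))$ is continuous and both terms of $J_p$ are lower semicontinuous. We obtain convergence in $C([\tau,T];H^1_0(\Omega))$. Also $I_p(u_p(t))\to I_\infty(u(t))$ for $t=\tau,T$. By \eqref{eq:energy}, the norm of $\partial_tu_p$ in $L^2(\Omega\times(\tau,T))$ tends to that of $\partial_tu$, so the weak convergence of $\partial_tu_p$ is strong.

3. If $u_0\in\K$, then
$$I_p(u_p(t))+\int_0^t\|\partial_tu_p\|_2^2=I_p(u_0)\to I_\infty(u_0).$$
For $p_n\to\infty$ and $t_n\to0$ this gives $u_{p_n}(t_n)\to u_0$ in $L^2(\Omega)$ and $\limsup\|\nabla u_{p_n}(t_n)\|_2\le\|\nabla u_0\|_2$. Thus the convergence holds in $H^1_0(\Omega)$, and Step 2 applies with $\tau=0$.
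\end{proof}

\section{Asymptotic behavior as $t\to\infty$: Proof of Theorem \ref{thm:2}}\label{sec:time}

Bounded Lipschitz domains are intrinsically ultracontractive \cite{DS,Ri}. That is, for each $t>0$ there is $c_t>0$ such that
\begin{equation}\label{eq:IU}
c_t\Big(\int_\Omega f\vphi\,dx\Big)\vphi\le e^{t\Delta}f\le c_t^{-1}\Big(\int_\Omega f\vphi\,dx\Big)\vphi\qquad\text{for all }0\le f\in L^2(\Omega).
\end{equation}
We also note that if $a>\lambda_1$ and $m:=(a-\lambda_1)/2$, then for all finite $p\ge2$
\begin{equation}\label{eq:strict}
L(c\vphi)+b(c\vphi)^p\le-mc\vphi\qquad\text{whenever }0<c\le\min\{1,m/b_\infty\}.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $T$ be admissible and $0<\tau<T$. For all $p\in[2,\infty]$ we have $\|u_p(t)\|_2\le C$ on $[0,T)$ and
$$c\vphi\le u_p(t)\le C\vphi\qquad\text{on }[\tau,T).$$
The lower bound holds on $[\tau,\infty)$ whenever $a>\lambda_1$, and also when $a=\lambda_1$ and $p=\infty$.
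\end{lemma}
\begin{proof}
The function $e^{-b_\infty t}e^{t\Delta}\min\{u_0,1\}$ is a $p$-subsolution for every $p$. By \eqref{eq:IU} we obtain the lower bound on bounded intervals. In the cases listed at the end of the statement, $c\vphi$ is a $p$-subsolution for small $c$ independent of $p$, so the bound persists for all times.

The upper bound follows from the $L^2$ bound, \eqref{eq:linear} and \eqref{eq:IU}. It remains to prove the $L^2$ bound when $a<\lambda_*$ and $T=\infty$. There is $M\ge1$ such that
$$\lambda(M):=\min\Big\{\int_\Omega(|\nabla v|^2+Mbv^2)\,dx:\ v\in H^1_0(\Omega),\ \|v\|_2=1\Big\}>a.$$
Indeed, otherwise the minimizers would accumulate, as $M\to\infty$, at a normalized function $v$ vanishing in $D$ with $\|\nabla v\|_2^2\le a$. Since $s^{p+1}\ge Ms^2-M^3$ for $s\ge0$, testing \eqref{eq:P} with $u_p$ gives
$$\frac12\frac d{dt}\|u_p\|_2^2\le-(\lambda(M)-a)\|u_p\|_2^2+M^3b_\infty|\Omega|.$$
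This proves the bound for finite $p$, and Theorem \ref{thm:1} extends it to $p=\infty$.
\end{proof}

The next lemma is the source of all our time-uniform estimates.

\begin{lemma}\label{lem:stab}
Let $a>\lambda_1$, $p\in[2,\infty]$, and let $m,c$ be as in \eqref{eq:strict}. Let $v$ be a solution with $v(s)\ge2c\vphi$. Let $z$ satisfy $0\le z\le A\vphi$ on $[s,\infty)$, and suppose that \eqref{eq:sub} holds with right-hand side $\delta\vphi$ in place of $0$. If $z(s)\le v(s)+\eta\vphi$, where $\delta,\eta\ge0$, then
$$z(t)\le v(t)+\frac Ac\Big(\eta e^{-\sigma(t-s)}+\frac\delta m\Big)\vphi\qquad\text{for }t\ge s,\qquad\sigma:=\frac{mc}A.$$
\end{lemma}
\begin{proof}
Define
$$\ep(t):=\min\Big\{1,\ \frac\eta ce^{-\sigma(t-s)}+\frac\delta{mc}\Big\},\qquad Z:=(1-\ep)z+\ep c\vphi.$$
For finite $p$, convexity and \eqref{eq:strict} give
$$LZ+bZ^p\le\big((1-\ep)\delta-\ep mc+|\ep'|A\big)\vphi.$$
The right-hand side equals $-mc\vphi$ where $\ep=1$, and it is nonpositive where $\ep<1$ by the choice of $\sigma$. For $p=\infty$ the same bound holds for $LZ$, and $Z(t)\in\K$. So $Z$ is a $p$-subsolution.

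If $\ep(s)=1$, then $Z(s)=c\vphi\le v(s)$. Otherwise $\eta\le\ep(s)c$, and
$$Z(s)\le(1-\ep(s))v(s)+2\ep(s)c\vphi\le v(s).$$
By Lemma \ref{lem:comp}, $Z\le v$. Hence $z=Z+\ep(z-c\vphi)\le v+\ep A\vphi$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $T$ is admissible, then $u_p\ge\big(1-\frac{\log p+C}p\big)u$ in $Q_T$.
\end{lemma}
\begin{proof}
On bounded intervals this is \eqref{eq:lower0}. Let $T=\infty$ and $z:=\theta_pu$. For $t\ge1$, Lemma \ref{lem:bounds} gives $Lz+bz^p\le b_\infty z/p\le C\vphi/p$. By \eqref{eq:lower0}, $z(1)\le u_p(1)+C\vphi/p$. Lemmas \ref{lem:stab} and \ref{lem:bounds} now give $\theta_pu\le u_p+Cu/p$ for $t\ge1$.
\end{proof}

\begin{lemma}\label{lem:psi}
If $\lambda_*<\infty$, it is attained by a function $\psi\ge0$ which satisfies $-\Delta\psi\le\lambda_*\psi$ in $\Omega$ and $\psi\le C_\psi\vphi$.
\end{lemma}
\begin{proof}
A nonnegative minimizer exists by compactness. Let $q(f,g):=\int_\Omega(\nabla f\cdot\nabla g-\lambda_*fg)\,dx$ and $f:=\psi-\ep\eta$, with $\ep>0$ and $0\le\eta\in H^1_0(\Omega)$. Since $f^+$ vanishes in $D$ and $f^-\le\ep\eta$,
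$$-2\ep q(\psi,\eta)+\ep^2q(\eta,\eta)=q(f^+,f^+)+q(f^-,f^-)\ge-\lambda_*\ep^2\|\eta\|_2^2.$$
Letting $\ep\to0$ gives $q(\psi,\eta)\le0$. Consequently $\psi\le e^{\lambda_*}e^\Delta\psi$, and \eqref{eq:IU} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
1. Let $\lambda_1<a<\lambda_*$ and $h>0$. Apply Lemma \ref{lem:stab}, with $s=1$ and $\delta=0$, to $u_p$ and $u_p(\cdot+h)$ in both orders. By Lemma \ref{lem:bounds},
\begin{equation}\label{eq:cauchy}
|u_p(t+h)-u_p(t)|\le Ce^{-\sigma t}\vphi\qquad\text{for }t\ge1,
\end{equation}
uniformly in $h$ and $p\in[2,\infty]$. So $u_p(t)$ converges to some $w_p\ge c\vphi$, at the stated rate. By continuous dependence on the data, $w_p$ is an equilibrium. Any other nontrivial nonnegative equilibrium $\tilde w$ satisfies the bounds of Lemma \ref{lem:bounds}, so Lemma \ref{lem:stab} gives $\tilde w\le w_p\le\tilde w$.

If $p_n\to\infty$ and $t_n\to\infty$, then \eqref{eq:cauchy} and Theorem \ref{thm:1} show that $u_{p_n}(t_n)$ and $u(t_n)$ tend to $w$ in $L^2(\Omega)$. By Lemma \ref{lem:apriori} they do so in $H^1_0(\Omega)$. Together with Theorem \ref{thm:1}, this proves the uniform convergence on $[\tau,\infty)$. Finally,
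$$\|w_p-w\|_{H^1_0}\le\liminf_{t\to\infty}\|u_p(t)-u(t)\|_{H^1_0}\to0.$$

2. Let $a=\lambda_1$ and $p\in[2,\infty]$. Since $Lu_p\le0$, the quantity $\|\vphi\|_2^{-2}\int_\Omega u_p(t)\vphi\,dx$ decreases to a limit $\ell_p\ge0$. The function $f(t):=E(t/2)u_p(t/2)$ tends to $\ell_p\vphi$ in $L^2(\Omega)$, because $\lambda_1$ is simple and isolated. Moreover $f(t)\ge u_p(t)$ and $\int_\Omega(f(t)-u_p(t))\vphi\,dx\to0$. As $u_p$ is bounded for $t\ge1$, it follows that $u_p(t)\to\ell_p\vphi$ in $L^2(\Omega)$. The limit is an equilibrium, which forces $\ell_p=0$ for finite $p$. By Lemma \ref{lem:bounds}, $\ell_\infty>0$.

3. Let $a\ge\lambda_*$. For every $R>0$, the function $R\psi$ is a $p$-subsolution, since it vanishes in $D$. Lemmas \ref{lem:bounds}, \ref{lem:stab} and \ref{lem:psi} give $u_p(t)\ge R\psi-o(1)\vphi$ as $t\to\infty$. Hence $\liminf\|u_p(t)\|_2\ge R$.
\end{proof}

\section{The rate of convergence: Proof of Theorem \ref{thm:3}}\label{sec:rate}

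In view of Lemma \ref{lem:lower}, we only need upper estimates. In the next two lemmas $p$ is finite, so $u_p$ is continuous in $Q$.

\begin{lemma}\label{lem:KO}
Suppose that $b\ge\underline b>0$ a.e. in $B_r(x_0)\cap\Omega$. Then
$$\underline b\,u_p^{p-1}(x,t)\le a+\frac1{p-1}\Big(\frac1t+\frac{C_N}{r^2}\Big)\qquad\text{for }x\in B_{r/2}(x_0)\cap\Omega,\ t>0,$$
where $C_N$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $q:=p-1\ge1$ and $h(x):=(24+4N)r^2(r^2-|x-x_0|^2)^{-2}$. A direct computation gives $\Delta h\le h^2$ in $B_r(x_0)$. Hence $Y:=qa+1/t+h$ satisfies
$$\partial_tY-\Delta Y\ge-t^{-2}-h^2\ge-Y(Y-qa).$$
The function $W:=(Y/(q\underline b))^{1/q}$ is a concave increasing function of $Y$, so
$$\partial_tW-\Delta W\ge\frac W{qY}(\partial_tY-\Delta Y)\ge aW-\underline bW^p.$$
Moreover $W\to\infty$ as $t\to0$ or $|x-x_0|\to r$. For $\ep>0$, the solution $u_p(\cdot+\ep)$ is bounded on bounded time intervals. Therefore $(u_p(\cdot+\ep)-W)^+$ vanishes near $t=0$ and near $\partial B_r(x_0)$. Using it as a test function in $B_r(x_0)\cap\Omega$, as in Lemma \ref{lem:comp}, we find $u_p(\cdot+\ep)\le W$. Let $\ep\to0$.
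\end{proof}

We now spread this bound from the balls in (b2) to the whole of $D$.

\begin{lemma}\label{lem:holder}
Assume (b2), and let $C_1:=a+1+C_N\kappa^{-2}$. There are $\alpha_0\in(0,1)$ and $C$, depending only on $N,a,\kappa$, with the following property. Suppose that $u_p\le M$ in $\Omega\times(s,T)$, let $\rho\in(0,1]$, and put
$$k:=\Big(\frac{C_1}{\rho^2\beta(\rho)}\Big)^{1/(p-1)}.$$
Then
$$u_p(x,t)\le k+CM\Big(\frac\rho{\min\{\sqrt{t-s},1\}}\Big)^{\alpha_0}\qquad\text{for }x\in D,\ t\in(s,T).$$
\end{lemma}
\begin{proof}
We may assume $s=0$. Let $G_t$ be the heat kernel of $\R^N$ and $\nu:=|B_{\kappa/2}|\min_{\overline B_2}G_1\in(0,1)$. Fix $\alpha_0\in(0,1)$ so small that
$$\int_{\R^N}G_1(\xi)(2+2|\xi|)^{\alpha_0}\,d\xi\le1+\frac\nu2.$$
Extend $V:=(u_p-k)^+$ by zero outside $\Omega$. Put $r(x):=\rho+\dist(x,D)$, $\ell(t):=\min\{\sqrt t,1\}$ and
$$H:=\sup_{Q_T}V(x,t)\big(\ell(t)/r(x)\big)^{\alpha_0}<\infty.$$
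We must show that $H\le CM$. Fix $(x,t)\in Q_T$ and write $r=r(x)$, $\ell=\ell(t)$. If $\ell\le2r$, then $V(x,t)(\ell/r)^{\alpha_0}\le2M$.

Suppose that $r<\ell/2$, and let $t':=t-r^2$. Then $t'\ge r^2\ge\rho^2$ and $\ell(t')\ge\ell/2$. The Dirichlet heat kernel is bounded by the free one, so \eqref{eq:linear} gives
$$V(x,t)\le\int_{\R^N}G_1(\xi)V(x+r\xi,t')\,d\xi+ae^aMr^2.$$
There is a point of $D$ within distance $r$ of $x$. By (b2), $B_{2r}(x)$ contains a ball $B'$ of radius $\kappa r$ with $b\ge\beta(\rho)$ a.e. in $B'\cap\Omega$. By Lemma \ref{lem:KO} and the choice of $k$, $V(\cdot,t')$ vanishes on the concentric ball of half the radius. So the integrand vanishes for $\xi$ in a ball of radius $\kappa/2$ contained in $B_2$. For all other $\xi$,
$$V(x+r\xi,t')\le H(r/\ell)^{\alpha_0}(2+2|\xi|)^{\alpha_0}.$$
It follows that $V(x,t)(\ell/r)^{\alpha_0}\le(1-\nu/2)H+ae^aM$. Combining the two cases,
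$$H\le\max\{2M,\ (1-\nu/2)H+ae^aM\},$$
and therefore $H\le CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\alpha:=\alpha_0/(1+N/4+\alpha_0/2)$ and $s:=\rho^\alpha\le1$. Denote by $\mathcal R$ the quantity in parentheses in \eqref{eq:rate}. The left-hand side of \eqref{eq:rate} is bounded, by Lemmas \ref{lem:apriori} and \ref{lem:bounds}. We may therefore assume that $\mathcal R$ is small, and in particular that $s\le\tau/8$. Then $\log k\le C\mathcal R$, and $1\le k\le1+C\mathcal R$.

1. By \eqref{eq:linear} and the $L^2$ bound, $u_p\le Cs^{-N/4}$ in $\Omega\times(s,T)$. Lemma \ref{lem:holder} gives, in $D\times[2s,T)$,
$$u_p\le k+Cs^{-N/4-\alpha_0/2}\rho^{\alpha_0}=k+Cs=:\Theta,\qquad1\le\Theta\le1+C\mathcal R.$$
Hence $z:=u_p/\Theta$ is an $\infty$-subsolution on $[2s,T)$.

2. Since $z(2s)\in\K$ and $z(2s)\le E(2s)u_0$, Lemma \ref{lem:proj} yields $z(2s)\le PE(2s)u_0$. So
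$$\|(z(2s)-u(0))^+\|_2\le\|E(2s)u_0-u_0\|_2\le Cs+2\|e^{s\Delta}u_0-u_0\|_2\le C\mathcal R.$$
We compare $z(\cdot+2s)$ with $u$ by Lemma \ref{lem:comp}. Since $u$ is Lipschitz from $[\tau/4,\tau/2]$ into $L^2(\Omega)$, we obtain
$$\|(z(\tau/2)-u(\tau/2))^+\|_2\le C\mathcal R+\|u(\tau/2-2s)-u(\tau/2)\|_2\le C\mathcal R.$$
Lemma \ref{lem:comp} and \eqref{eq:IU} then give $z\le u+C\mathcal R\vphi$ at time $\tau$. This inequality extends to $[\tau,T)$, by Lemma \ref{lem:comp} if $T<\infty$ and by Lemma \ref{lem:stab} if $T=\infty$. As $u\ge c\vphi$ there, $u_p\le(1+C\mathcal R)u$. Together with Lemma \ref{lem:lower}, this bounds the first term in \eqref{eq:rate}.

3. For $p\in[2,\infty]$ and a.e. $t\in[\tau,T)$, the functional $\mu_p:=-Lu_p(t)\in H^{-1}(\Omega)$ is nonnegative. By Lemma \ref{lem:apriori},
$$\langle\mu_p,\vphi\rangle=\int_\Omega\big((a-\lambda_1)u_p-\partial_tu_p\big)\vphi\,dx\le C.$$
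By Step 2, the difference $y:=u_p-u$ satisfies $|y|\le C\mathcal R\vphi$. Thus
$$\|\nabla y\|_2^2=\langle\mu_\infty-\mu_p,y\rangle+\int_\Omega(ay-\partial_ty)y\,dx\le C\mathcal R$$
for a.e. $t$, and for every $t$ by continuity. This proves \eqref{eq:rate}.

4. Uniform convergence follows by letting $p\to\infty$ and then $\rho\to0$. If $u_0\in H^1_0(\Omega)$, then $\|e^{s\Delta}u_0-u_0\|_2\le\sqrt s\,\|\nabla u_0\|_2$. If also $\beta(r)=cr^\gamma$, the choice $\rho=p^{-2/\alpha}$ gives $\mathcal R\le C\log p/p$.
\end{proof}

\begin{rem}\label{rem:b2}
Let $b$ vanish on a Lipschitz open set $\Omega_0\subset\Omega$, possibly empty, and be locally bounded away from zero in $\Omega\setminus\overline\Omega_0$. By the cone conditions for $\Omega_0$ and $\Omega$, there is $\kappa>0$ such that every ball $B_r(x)$, with $x\notin\Omega_0$ and $r\le1$, contains a ball of radius $\kappa r$ at distance at least $\kappa r$ from $F:=\Omega_0\cup\partial\Omega$. So (b2) holds with
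$$\beta(r)=\min\big\{1,\ \operatorname{ess\,inf}\{b(y):y\in\Omega,\ \dist(y,F)\ge\kappa r\}\big\}.$$
If $b\ge c\dist(\cdot,F)^\gamma$ outside $\Omega_0$, one can take $\beta(r)=c'r^\gamma$.
\end{rem}

\section{The case of a smooth refuge: Proof of Theorem \ref{thm:4}}\label{sec:smooth}

We now assume (b3), so that we may take $D=\Omega\setminus\overline\Omega_0$. The next two lemmas show that $u_p$ exceeds the obstacle by $(1+\gamma)\log p/p$, up to $O(1/p)$, in a layer of width $O(1/p)$ along $\Sigma$.

\begin{lemma}\label{lem:barrier}
Assume (H2) and let $T$ be admissible. For large $p$,
$$u_p\le1+\frac{(1+\gamma)\log p+C}p\qquad\text{in }D\times(0,T).$$
\end{lemma}
\begin{proof}
Since $u_0$ is bounded, \eqref{eq:linear} and Lemma \ref{lem:bounds} give $u_p\le M$ in $Q_T$, with $M$ independent of $p$. As $\Omega_0$ is of class $C^2$, there is $R>0$ such that every $x_0\in D$ lies in a ball $B_R(y)$ disjoint from $\Omega_0$. Fix such a ball and let $r:=|x-y|$, so that $r\le R_1:=R+\operatorname{diam}\Omega$ in $\Omega$.

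Choose $A$ so large that $f(r):=Ar^{1-N}-aMr/N\ge\Lambda$ on $[R/2,R_1]$, and note that $f'+(N-1)f/r=-aM$. Let $\zeta$ equal $0$ on $(-\infty,-2]$, equal $1$ on $[-1,\infty)$, and be affine in between. For $p\ge4/R$ define the radial $C^{1,1}$ function $g$ by
$$g(0)=0,\qquad g'(r)=\zeta(p(r-R))f(r).$$
Then $\Delta g=-aM\zeta+p\zeta'f$. Hence
$$-\Delta g=aM\quad\text{if }r>R-1/p,\qquad-\Delta g\ge-Cp\quad\text{if }r<R-1/p.$$
Moreover $g\ge\Lambda(r-R)^+$ in $\Omega$, and $g\le C/p$ in $B_R(y)$.

Let $W:=k+g$, where $k^p=C_2p^{1+\gamma}$ and $C_2\ge1$. Where $r<R-1/p$ we have $d\ge1/p$, and so $bW^p\ge b_1C_2p$. If $C_2$ is large, independently of $p$ and $y$, then
$$-\Delta W+bW^p\ge aM\ge\partial_tu_p-\Delta u_p+bu_p^p\qquad\text{in }Q_T.$$
By (H2), $u_0\le1+\Lambda(r-R)^+\le W$. Testing with $(u_p-W)^+$ gives $u_p\le W$. In particular $u_p(x_0,t)\le k+C/p$. Finally,
$$k=\exp\Big(\frac{(1+\gamma)\log p+\log C_2}p\Big)\le1+\frac{(1+\gamma)\log p+C}p.\qedhere$$
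\end{proof}

For $x\in D$ we have $b\ge b_1(d(x)/2)^\gamma$ a.e. in $B_{d(x)/2}(x)\cap\Omega$. Lemma \ref{lem:KO} therefore gives, with $C_0:=2^\gamma b_2/b_1$,
\begin{equation}\label{eq:KOd}
bu_p^{p-1}\le C_0\Big(a+\frac1{p-1}\Big(\frac1t+\frac{4C_N}{d^2}\Big)\Big)\qquad\text{a.e. in }D\times(0,\infty).
\end{equation}

\begin{lemma}\label{lem:overshoot}
Suppose that $\mu(\Sigma\times(t_1,t_2))>0$, where $0<t_1<t_2<\infty$. There is $K>0$ such that, for large $p$, the supremum $S_p$ of $u_p$ over $\{x\in\Omega:0<d(x)\le K/p\}\times(t_1,t_2)$ satisfies
$$S_p\ge1+\frac{(1+\gamma)\log p-C}p.$$
\end{lemma}
\begin{proof}
Let $I:=(t_1,t_2)$ and choose $m>0$ with $\mu(\Sigma\times I)>2m$. By Theorem \ref{thm:1}, the nonnegative measures $\mu_p=bu_p^p=-Lu_p$ converge to $\mu$ in distributions, hence vaguely in $Q$. For each $\delta>0$ the set $\{x\in\Omega:d<\delta\}\times I$ is open and contains $\Sigma\times I$. So its $\mu_p$-measure is at least $2m$ for large $p$.

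On $\Omega\times I$ the functions $u_p$ are uniformly bounded. Also $|\{x\in\Omega:0<d\le r\}|\le Cr$ for all $r>0$. By \eqref{eq:KOd} and a dyadic decomposition,
$$\mu_p\big(\{K/p<d<\delta\}\times I\big)\le C\int_{\{K/p<d<\delta\}}\Big(1+\frac1{pd^2}\Big)dx\le C\Big(\delta+\frac1K\Big).$$
Fix $\delta$ and $K$ so that the right-hand side is at most $m$. Since $b=0$ a.e. in $\overline\Omega_0$, for large $p$ we get
$$m\le\mu_p\big(\{0<d\le K/p\}\times I\big)\le C(K/p)^{1+\gamma}S_p^p.$$
Thus $S_p\ge(cp^{1+\gamma})^{1/p}$, and the claim follows from $e^x\ge1+x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
1. Let $\Theta\ge1$ be the bound in Lemma \ref{lem:barrier}. By (H2) we have $Pu_0=u_0$. Hence $u_p/\Theta$ is an $\infty$-subsolution on $[0,T)$ which starts below $u$, and $u_p\le\Theta u$ in $Q_T$. Together with Lemma \ref{lem:lower}, this gives \eqref{eq:upper}.

If $\mu(\Sigma\times(0,T))>0$, Lemma \ref{lem:overshoot} applies on some interval $(t_1,t_2)\Subset(0,T)$. Since $u_p/u\ge u_p$ in $D$, we obtain \eqref{eq:exact}.

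2. Let $\lambda_1<a<\lambda_*$, and note that $\lambda_*<\infty$ because $\Omega_0\ne\emptyset$. Let $u_0$ be any datum satisfying (H1), and suppose that $\mu(\Sigma\times(0,\infty))=0$. We have $\mu=0$ in $\Omega_0\times(0,\infty)$. Letting $p\to\infty$ in \eqref{eq:KOd} gives $\mu\le C_0au\le C_0a$ in $D\times(0,\infty)$. So $Lu\ge-C_0a$ in all of $Q$. Test this with $\vphi$, integrate over $(t,t+1)$ and let $t\to\infty$. The result is
\begin{equation}\label{eq:inactive}
(a-\lambda_1)\int_\Omega w\vphi\,dx\le C_0a\int_\Omega\vphi\,dx.
\end{equation}
On the other hand, by Lemma \ref{lem:psi} the function
$$z:=\vphi+\frac{a-\lambda_1}{C_\psi(\lambda_*-a)}\,\psi$$
is a stationary $\infty$-subsolution, where $\psi$ and $C_\psi$ do not depend on $a$. Lemma \ref{lem:stab} with $v=w$ shows that $w\ge z$. This contradicts \eqref{eq:inactive} when $a$ exceeds some $a_0<\lambda_*$ depending only on $\Omega$ and $b$.

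3. Let $a\in(a_0,\lambda_*)$. Letting $t\to\infty$ in \eqref{eq:upper}, with $u_0=\vphi$, gives the upper bound for $\|w_p/w-1\|_\infty$. Step 2 with $u_0=w$ shows that $\Delta w+aw$ charges $\Sigma$. The proof of Lemma \ref{lem:overshoot} uses only the equation, a uniform bound, and convergence in distributions. It therefore applies to the stationary solutions $w_p\to w$, and gives the lower bound.
\end{proof}

\begin{rem}\label{rem:sharp}
The order $\log p/p$ is optimal even without a refuge. Take $\Omega=(0,\pi)$, $a=1$, $b\equiv1$ and $u_0=\sin x$, so that $u\equiv\sin x$. Suppose that $|u_p-u|\le\ep:=\frac{\log p}{4p}$ for $t\in[1,2]$. Testing \eqref{eq:P} with $\sin x$ and keeping only the interval $|x-\pi/2|<p^{-1/2}$, we find
$$4\ep\ge\int_1^2\!\!\int_0^\pi u_p^p\sin x\,dx\,dt\ge cp^{-1/2}\Big(1-\ep-\frac1p\Big)^p\ge c'p^{-3/4}.$$
This is false for large $p$.
\end{rem}

\end{document}
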